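# Reconstructing all Drude weights of a quantum gas from density profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballistic transport in an integrable gas is described by an infinite matrix of Drude weights. Two of its elements have been measured in a one-dimensional Bose gas, but both reduce to thermodynamic quantities. In this work, we prove within Generalized Hydrodynamics that density profiles determine the entire matrix, in thermal and non-thermal states, with no knowledge of the coupling, temperature or equation of state. The gas is divided into three regions, and the outer two are weakly perturbed. The first- and second-order density responses then give the rapidity distribution and every Drude weight by explicit integrations, and the two-body scattering shift by one linear equation. Second order is needed: every interacting thermal state has the same linear response to potentials as an ideal gas with strictly smaller energy Drude weights. For the thermal Drude weight, which vanishes in an ordinary fluid, we also obtain a stability estimate whose constant is independent of temperature and coupling.

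---

A Drude weight measures the part of a current that never relaxes [1]. In integrable models, conservation laws keep this part finite at non-zero temperature [2]. Generalized Hydrodynamics (GHD) [3,4] predicts one weight $\mathfrak D_{ab}$ for every pair of conserved charges [5].

Schüttelkopf *et al.* [6] measured two of them, $\mathfrak D_{nn}$ and $\mathfrak D_{n\varepsilon}$, in a one-dimensional (1D) Bose gas. They imaged the density after applying a constant force or joining two subsystems, and inferred the energy current from the equation of state of a quasi-condensate. These two weights are now known to equal the atomic density and the enthalpy density, divided by the mass [7,8]. They therefore take the same form in an ordinary fluid.

Other elements can be calculated if both the interaction and the rapidity distribution are known. The distribution can be measured by expansion [9]. Given the interaction, it can also be inferred from the dynamic structure factor [10] or from a front spreading into vacuum [11]. Fava *et al.* [12] calculated the nonlinear response in GHD and showed that its spatial structure reveals interactions at second order. To our knowledge, the inverse problem, in which both the state and the interaction are unknown, has not been solved.

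In this work, we solve that problem explicitly. We add a second junction to the bipartition protocol and show that the resulting density profiles fix the state, the interaction and all Drude weights. We also prove that linear response to potentials cannot do so. The forward calculation uses the height-field solution of GHD [13,14]. The new results are the inversion, the obstruction at first order, and the stability estimate.

We consider an infinite, Galilean-invariant gas with one species of quasi-particle, and set $\hbar=m=k_B=1$. In a potential $V$, the distribution $\rho$ of rapidities $\theta$ obeys [3,4,15]

$$
\partial_t\rho+\partial_z(v\rho)=\partial_zV\,\partial_\theta\rho . \tag{1}
$$

The local state is specified by an occupation function $\vartheta(\theta)$ through

$$
h^{\rm dr}=h+\frac{1}{2\pi}\Delta*(\vartheta h^{\rm dr}),\qquad r=1^{\rm dr},\qquad \rho=\frac{\vartheta r}{2\pi},\qquad v=\frac{\theta^{\rm dr}}{r}, \tag{2}
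$$

where $\Delta$ is the two-body scattering shift and $*$ denotes convolution. We make two assumptions.

- The unknown shift $\Delta\ge0$ is smooth, even and non-increasing in $|\theta|$, with $\int\Delta\le2\pi$. It and its derivatives are $O(\theta^{-2})$.
- The unknown homogeneous state $\vartheta>0$ is a Schwartz function that is not constant on any interval, and $q=\sup\vartheta\int\Delta/2\pi<1$.

The Lieb-Liniger gas [16] has $\Delta=2c/(c^2+\theta^2)$. Its thermal states satisfy these conditions for all couplings $c>0$, temperatures $T>0$ and densities $\bar n$ (Appendix A).

The velocity $v(\theta)$ is strictly increasing (Appendix B). We can therefore label each mode by its velocity, which is directly visible in a sequence of images. With $v=v(\theta)$ and $w=v(\alpha)$, define

$$
\lambda(v)\,\mathrm dv=-\frac{r^2}{2\pi}\,\partial_\theta\vartheta\,\mathrm d\theta,\qquad
K(v,w)=\frac{\Delta^{\rm dr}(\theta,\alpha)}{r(\theta)r(\alpha)},\qquad
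e_a(v)=\frac{h_a^{\rm dr}}{r}. \tag{3}
$$

Here $\Delta^{\rm dr}(\cdot,\alpha)$ is the dressing of $\Delta(\cdot-\alpha)$. The polynomially bounded function $h_a$ is the single-particle eigenvalue of charge $a$, with $h_n=1$ and $h_\varepsilon=\theta^2/2$. Thus $e_a$ is the charge that a mode carries per atom.

The Drude weight is the growth rate of the current $j_b$ per unit field coupled to charge $a$. It reads (Appendix B)

$$
\mathfrak D_{ab}=\int\mathrm dv\;v\,\lambda(v)\,e_a(v)\,e_b(v). \tag{4}
$$

In a thermal state $v\lambda\ge0$, and Eq. (4) is the formula of Ref. [5]. Of particular interest is the thermal Drude weight at zero atomic current,

$$
\mathfrak D_{\rm th}=\mathfrak D_{\varepsilon\varepsilon}-\frac{\mathfrak D_{n\varepsilon}^2}{\mathfrak D_{nn}}
=\min_C\int\mathrm dv\;v\lambda\,(e_\varepsilon-C)^2 . \tag{5}
$$

It vanishes in an ordinary Euler fluid, whose linearised energy current is proportional to the atomic current. In the integrable gas it is strictly positive.

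Our first result is that linear response to potentials does not determine the energy Drude weights (Appendix C). For any $V(z,t)$, the first-order change of density depends on the gas only through $\lambda$. Given a thermal state with $\Delta\not\equiv0$, consider the ideal Bose gas with the stationary, generally non-thermal, velocity distribution $\int_v^\infty\lambda$. It has the same density and exactly the same linear response. Nevertheless,

$$
\mathfrak D_{n\varepsilon}>\mathfrak D^{\rm ideal}_{n\varepsilon}=\frac12\int\mathrm dv\,v^3\lambda,\qquad
\mathfrak D_{\varepsilon\varepsilon}>\mathfrak D^{\rm ideal}_{\varepsilon\varepsilon}=\frac14\int\mathrm dv\,v^5\lambda . \tag{6}
$$

A linear bipartition profile thus supplies lower bounds, but the values require further input.

That input can be obtained from a tripartition protocol with junctions at $z_L=-\ell/2$ and $z_R=\ell/2$. At $t=0$ the middle region is in the state $\vartheta$. The outer regions are in states $\vartheta_{u_L}$ and $\vartheta_{u_R}$, and the gas then evolves with $V=0$. Either of two perturbations may be used.

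- A thermal gas can be prepared in a staircase potential, so that $\vartheta_u$ has chemical potential $\mu+u$. In this case we set $\chi=\lambda/v$.
- For any state, a short force pulse on the outer regions gives $\vartheta_u(\theta)=\vartheta(\theta-u)$. In this case we set $\chi=\lambda$.

Let $n_{u_L,u_R}(z,t)$ be the density. From three settings of the amplitudes we form

$$
\begin{aligned}
F_u&=\frac{1}{ut^2}\int_z^\infty\!\mathrm dz'\!\int_{z'}^\infty\!\mathrm dz''\,\big(n_{u,0}-\bar n\big),\\
G_u&=\frac{1}{u^2t^2}\int_z^\infty\!\mathrm dz'\!\int_{z'}^\infty\!\mathrm dz''\,\big(n_{u,u}-n_{u,0}-n_{0,u}+\bar n\big).
\end{aligned} \tag{7}
$$

We regard them as functions of the two rays $\xi_{L,R}=(z-z_{L,R})/t$. A single geometry covers all pairs $\xi_L>\xi_R$, since $\xi_L-\xi_R=\ell/t$. In Appendix D we prove that $F_u=F+O(u)$ and $G_u=G+O(u)$ locally uniformly, where

$$
\begin{aligned}
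F&=\frac12\int\mathrm dv\,\chi(v)\,(v-\xi_L)_+^2,\\
G&=-\iint\mathrm dv\,\mathrm dw\;\chi(v)\chi(w)K(v,w)\,(v-\xi_L)_+(\xi_R-w)_+ ,
\end{aligned} \tag{8}
$$

and $x_+=\max(x,0)$. Differentiation gives

$$
\chi=-F''',\qquad K(v,w)=-\frac{\partial_v^2\partial_w^2\,G(v,w)}{\chi(v)\chi(w)}\quad(v>w). \tag{9}
$$

The function $\chi$ is non-zero on a dense set, and $K$ is continuous and symmetric. The profiles therefore determine $\lambda$ and $K$ everywhere.

Our central result is that the state and the charges $e_a$ follow from these two functions by successive integrations (Appendix E):

$$
\begin{aligned}
\kappa(v)&=1+\int\mathrm dw\,K(v,w)\,(v-w)\,\lambda(w),\\
\theta(v)&=\theta_0+\int_0^v\frac{\mathrm dv'}{\kappa(v')},\\
r(v)&=r_0\exp\Big[-\int_0^v\frac{\mathrm dv'}{\kappa(v')}\int\mathrm dw\,K(v',w)\lambda(w)\Big],\\
\rho(v)&=r(v)\int_v^\infty\mathrm dw\,\frac{\lambda(w)}{r(w)^2},\\
e_a(v)&=\frac{h_a(\theta(v))}{r(v)}+\int\frac{\mathrm dw}{\kappa(w)}\,K(v,w)\,\rho(w)\,h_a(\theta(w)).
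\end{aligned} \tag{10}
$$

Here $\kappa=\mathrm dv/\mathrm d\theta>0$, and $\rho(v)$ is the rapidity distribution evaluated at $\theta(v)$. The constants $r_0$ and $\theta_0$ are fixed uniquely by

$$
\int\mathrm dv\,\frac{\rho}{\kappa}=\bar n,\qquad \int\mathrm dv\,\frac{\rho}{\kappa}\,(\theta-v)=0 . \tag{11}
$$

Inserting Eq. (10) into Eq. (4) yields every Drude weight. The interaction is also an output. With $\vartheta=2\pi\rho/r$ and $\Delta^{\rm dr}$ obtained from Eq. (3), it is the unique bounded solution of

$$
\Delta(\theta)+\frac1{2\pi}\int\mathrm d\alpha\,\Delta^{\rm dr}(\theta,\alpha)\,\vartheta(\alpha)\,\Delta(\alpha)=\Delta^{\rm dr}(\theta,0). \tag{12}
$$

Hence, *two gases with the same $\bar n$, $F$ and $G$ have the same state and the same scattering shift.* In particular, the Lieb-Liniger form of $\Delta$ can be tested against the data. The GHD prediction for the Onsager matrix [17] is fixed as well.

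In a cold gas, $\lambda$ is concentrated near the two sound velocities, and modes deep in the Fermi sea give almost no signal. Recovering $\rho$ there is then impractical. However, $\mathfrak D_{\rm th}$ can be obtained without $\rho$. In a thermal state, $e=e_\varepsilon$ is even and satisfies, for $v>0$,

$$
\kappa(v)\,e'(v)+\int_0^\infty\mathrm dw\,J(v,w)\,[e(w)-e(v)]=v, \tag{13}
$$

where $J(v,w)=[K(v,w)-K(v,-w)]\lambda(w)\ge0$.

Suppose that we only have continuous estimates $\tilde\kappa>0$ and $\tilde J\ge0$ on a window $I=[v_-,v_+]\subset(0,\infty)$. Let $\tilde{\mathcal B}$ be the operator on the left of Eq. (13), built from these estimates and integrated over $I$ only. Then $\tilde{\mathcal B}\tilde e=v$ has exactly one solution with $\tilde e(v_+)=0$. If the true $e$ has relative residual at most $\eta$, meaning $|\tilde{\mathcal B}e-v|\le\eta v$ on $I$, then (Appendix F)

$$
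|e(v)-e(v_+)-\tilde e(v)|\le\eta\,|\tilde e(v)|,\qquad
\Big|\sqrt{\mathfrak D_I[e]}-\sqrt{\mathfrak D_I[\tilde e]}\Big|\le\eta\,\|\tilde e\|_I . \tag{14}
$$

Here $\|g\|_I^2=2\int_I\mathrm dv\,v\lambda g^2$ and $\mathfrak D_I[g]=\min_C\|g-C\|_I^2$. As the window grows to $(0,\infty)$, $\mathfrak D_I[e]$ increases to $\mathfrak D_{\rm th}$. Solving for $e$ therefore never amplifies the relative residual, at any temperature or coupling.

The residual has a simple form. If the estimates come from an approximation $\tilde k$ of $k(v,w)=K(v,w)\lambda(w)$, set to zero for $|w|\notin I$, then

$$
\tilde{\mathcal B}e-v=\int\mathrm dw\,(\tilde k-k)\,\big[e(w)-e(v)-(w-v)e'(v)\big]. \tag{15}
$$

Unobserved modes enter only through their weight $k$. The bracket also vanishes quadratically at $w=v$, which suppresses the region $|v-w|<\ell/t$ that a finite evolution time cannot reach.

All these statements concern the Euler-scale equation (1), and we report no experiment or simulation. The protocol uses the same controls as Ref. [6], but it is more demanding. The signal is quadratic in $u$, the thermal width of the fronts must be resolved, and Eq. (9) involves derivatives of the data. The estimate (14) starts from $\tilde k$ and does not cover the propagation of imaging noise into it. We have not established that present experiments reach the required precision.

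In summary, density profiles from two junctions determine the full Drude matrix of a 1D integrable gas, together with its rapidity distribution and scattering shift. This extends the extraction of Drude weights from two elements in a thermal quasi-condensate to all elements, at any repulsive coupling and in non-thermal states. Gases with several species, where different modes may share one velocity, remain an open problem.

## Appendix A: Dressing and thermal states

Write $\hat\Delta g=\Delta*g/2\pi$. The operator $\hat\Delta\vartheta$ preserves positivity and has norm at most $q<1$ on bounded functions. It also maps polynomially bounded functions to bounded ones. Equation (2) is therefore solved by a Neumann series, and $1\le r\le(1-q)^{-1}$. Since $h^{\rm dr}-h=\hat\Delta(\vartheta h^{\rm dr})$, this difference and its derivatives are $O(\theta^{-2})$. In particular, $v-\theta\to0$ as $|\theta|\to\infty$.

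The series for $\Delta^{\rm dr}$ converges uniformly, and each term is continuous, symmetric and non-negative. The bound $\Delta\le\Delta(0)$ gives $\Delta^{\rm dr}(\theta,\alpha)\le\Delta(0)r(\theta)$, so $0\le K\le\Delta(0)$. Resumming the series gives

$$
h^{\rm dr}(\theta)=h(\theta)+\frac1{2\pi}\int\mathrm d\alpha\,\Delta^{\rm dr}(\theta,\alpha)\vartheta(\alpha)h(\alpha). \tag{A1}
$$

For $e_h=h^{\rm dr}/r$, this becomes

$$
e_h=\frac{h(\theta)}{r(\theta)}+\int\mathrm d\alpha\,K\big(v(\theta),v(\alpha)\big)\rho(\alpha)h(\alpha). \tag{A2}
$$

Since $e_h=1$ for $h=1$, the right side is the average of $h$ over a probability measure.

The operator $\vartheta(1-\hat\Delta\vartheta)^{-1}$ is symmetric, and its variation is $(1-\vartheta\hat\Delta)^{-1}\delta\vartheta\,(1-\hat\Delta\vartheta)^{-1}$. For $n=\int\rho\,\mathrm d\theta$ and $j_b=\int\rho v h_b\,\mathrm d\theta$, it follows that

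$$
\int\mathrm d\theta\,\rho\,(\theta-v)=0,\qquad
\delta n=\int\frac{\mathrm d\theta}{2\pi}\,r^2\delta\vartheta,\qquad
\delta j_b=\int\frac{\mathrm d\theta}{2\pi}\,r^2v\,e_b\,\delta\vartheta . \tag{A3}
$$

A thermal state is $\vartheta=(1+\mathrm e^{\epsilon/T})^{-1}$, where $\epsilon-\theta^2/2$ is bounded and

$$
\epsilon=\theta^2/2-\mu-T\hat\Delta\ln\big(1+\mathrm e^{-\epsilon/T}\big). \tag{A4}
$$

For the Lieb-Liniger gas, such a solution exists for every $\mu$ and $T>0$ [18]. The convolution makes all derivatives of $\epsilon-\theta^2/2$ bounded. Thus $\vartheta$ is an even Schwartz function with $\sup\vartheta<1$.

The linearisation of Eq. (A4) is the invertible operator $1-\hat\Delta\vartheta$, so the state depends smoothly on $\mu$. Differentiating gives $\partial_\mu\epsilon=-r$ and $\partial_\theta\epsilon=rv$. Therefore,

$$
\partial_\theta\vartheta=-v\,\partial_\mu\vartheta=-\vartheta(1-\vartheta)\,rv/T . \tag{A5}
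$$

By Appendix B, the odd function $v$ has the sign of $\theta$. Hence $\vartheta$ is not constant on any interval, and $\lambda$ is odd and positive for $v>0$.

## Appendix B: Generalized Hydrodynamics in velocity space

We first prove that $v$ is increasing. The sign argument is that of Ref. [19], which we combine with a deformation from the vacuum. Differentiating $r=1+\Delta*\rho$ and $rv=\theta+\Delta*(\rho v)$ gives

$$
r(\theta)v'(\theta)=1+\int\mathrm d\alpha\,\Delta'(\theta-\alpha)\rho(\alpha)\,[v(\alpha)-v(\theta)]. \tag{B1}
$$

If $v'\ge0$ everywhere, the integrand is non-negative, and so $v'\ge1/r\ge1-q$.

Now replace $\vartheta$ by $\tau\vartheta$, with $0\le\tau\le1$. By the Neumann series, $r$ and $\theta^{\rm dr}-\theta$ are continuous in $\tau$ in the supremum norm. So is $v'$, by Eq. (B1) and the bound $(1+\theta^2)|\Delta'*g|\le C\int(1+\alpha^2)|g|\,\mathrm d\alpha$. Thus $\inf v'$ is continuous in $\tau$, equals $1$ at $\tau=0$, and never lies in $[0,1-q)$. It follows that $v'\ge1-q$ at $\tau=1$, so $v$ is a diffeomorphism of the real line.

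Next, a uniform field $\phi_a$ coupled to charge $a$ changes the occupation at the rate $\partial_t\vartheta=-\phi_ae_a\partial_\theta\vartheta$ [15]. By Eqs. (A3) and (3), to first order in the field,

$$
\partial_tj_b=\phi_a\int\mathrm dv\,v\lambda\,e_ae_b ,
$$

which is Eq. (4). For a thermal state, Eq. (A5) turns the integral into $T^{-1}\int\mathrm d\theta\,\rho(1-\vartheta)v^2h_a^{\rm dr}h_b^{\rm dr}$, in agreement with Ref. [5].

## Appendix C: Linear response and the equivalent ideal gas

In terms of the occupation, Eq. (1) reads $\partial_t\vartheta+v\partial_z\vartheta=\partial_zV\,\partial_\theta\vartheta$ [15]. Linearising about the homogeneous state and using Eq. (A3), we find

$$
\delta n(z,t)=-\int\mathrm dv\,\lambda(v)\int_{-\infty}^t\mathrm dt'\,(\partial_zV)\big(z-v(t-t'),t'\big). \tag{C1}
$$

Only $\lambda$ appears.

For a thermal state, $\Lambda(v)=\int_v^\infty\lambda$ is even, positive and rapidly decaying. The ideal gas with $\rho=\Lambda$ has $r=1$ and $v=\theta$, so Eq. (3) returns the same $\lambda$. Its density is $\int\Lambda\,\mathrm dv=\int v\lambda\,\mathrm dv=\mathfrak D_{nn}$. This equals $\bar n$, because integration by parts gives

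$$
\mathfrak D_{nn}=\int\frac{\mathrm d\theta}{2\pi}\,\vartheta\,\partial_\theta\big(r\,\theta^{\rm dr}\big)
=\int\mathrm d\theta\,\rho\,\big[1+\Delta'*(\rho v)+v\,\Delta'*\rho\big],
$$

and the last two terms cancel since $\Delta'$ is odd.

The ideal gas has $e_\varepsilon=v^2/2$. In the interacting gas, $v$ and $e_\varepsilon$ are the averages of $\theta$ and $\theta^2/2$ over the probability measure in Eq. (A2). That measure has a continuous part of mass $1-1/r>0$. Its variance is therefore positive, and

$$
e_\varepsilon(v)>v^2/2 . \tag{C2}
$$

Since $v\lambda>0$ for $v\ne0$, Eq. (6) follows. Equation (C2) also shows that $e_\varepsilon$ is not constant, so $\mathfrak D_{\rm th}>0$.

## Appendix D: Solving the tripartition protocol

Let $\delta\vartheta_{L,R}=\vartheta_{u_{L,R}}-\vartheta$ and $\vartheta_*=\max(\vartheta,\vartheta_{u_L},\vartheta_{u_R})$. We take the amplitudes small enough that $q_*=\sup\vartheta_*\int\Delta/2\pi<1$. We consider weak solutions of Eq. (1) whose local occupation satisfies $0\le\vartheta_{\rm loc}\le\vartheta_*$. Symbols without the subscript "loc" refer to the background state.

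*Height fields.* We follow Refs. [13,14]. By Eq. (1), there is a function $N(\theta;z,t)$, Lipschitz in $(z,t)$, with

$$
\partial_zN=\rho_{\rm loc},\qquad \partial_tN=-v_{\rm loc}\rho_{\rm loc},\qquad N(\theta;0,0)=0 .
$$

Set $X=z-\theta t+\Delta*N$. Equation (2) gives $\partial_zX=r_{\rm loc}$ and $\partial_tX=-r_{\rm loc}v_{\rm loc}$, so $2\pi\,\mathrm dN=\vartheta_{\rm loc}\,\mathrm dX$. For each $\theta$, the map $(z,t)\mapsto(X,t)$ is bi-Lipschitz. Hence $N$ is independent of $t$ at fixed $X$, and evaluating it at $t=0$ yields

$$
X=z-\theta t+\Delta*N,\qquad
2\pi N=\vartheta X-\delta\vartheta_L\,(rz_L-X)_++\delta\vartheta_R\,(X-rz_R)_+ . \tag{D1}
$$

For the bounded function $X-z+\theta t$, this is a fixed-point equation with contraction constant $q_*$. It has one solution, which is Lipschitz in $(z,t)$. Conversely, differentiating Eq. (D1) recovers Eqs. (1) and (2), with $\vartheta_{\rm loc}=2\pi\partial_XN$. The weak solution therefore exists and is unique.

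*Removing the background.* Put $Y=X/r$ and $\chi_{L,R}\,\mathrm dv=r^2\delta\vartheta_{L,R}\,\mathrm d\theta/2\pi$. Define

$$
U(v,Y)=\tfrac12\chi_L(v)(z_L-Y)_+^2+\tfrac12\chi_R(v)(Y-z_R)_+^2,\qquad \Psi(v)=\partial_YU\big(v,Y(v)\big).
$$

Then $N=\vartheta X/2\pi+\psi$, where $r\psi\,\mathrm d\theta=\Psi\,\mathrm dv$. Solving the linear part of Eq. (D1) gives $X=r(z-vt)+\int\Delta^{\rm dr}\psi\,\mathrm d\alpha$. Together with Eq. (A1) for $h=1$, this yields

$$
Y=z-vt+K\Psi,\qquad \int\mathrm d\theta\,N=\bar nz-\bar jt+\int\mathrm dv\,\Psi . \tag{D2}
$$

Here $K$ acts as an integral operator in velocity, and $\bar j$ is the background current.

With $\langle f,g\rangle=\int fg\,\mathrm dv$, define

$$
M=\int\mathrm dv\,U\big(v,Y(v)\big)-\tfrac12\langle\Psi,K\Psi\rangle .
$$

Since $K$ is symmetric, Eq. (D2) implies

$$
\partial_zM=\langle\Psi,1+K\partial_z\Psi\rangle-\langle\Psi,K\partial_z\Psi\rangle=\int\mathrm dv\,\Psi,\qquad \partial_z^2M=n-\bar n . \tag{D3}
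$$

*Expansion with remainder.* Let $\chi_*=\max(|\chi_L|,|\chi_R|)$, $S=\int\chi_*\,\mathrm dv$ and $s=\|K\chi_*\|_\infty\le\Delta(0)S$. For small amplitudes, $s\le1/3$. Let $\Psi_0$ be $\partial_YU$ evaluated at $Y_0=z-vt$, and set $y=Y-Y_0=K\Psi$.

The function $\partial_YU$ is Lipschitz in $Y$ with constant $\chi_*$. Therefore,

$$
|\Psi-\Psi_0|\le\chi_*|y|,\qquad
\|y\|_\infty\le\frac{\|K\Psi_0\|_\infty}{1-s},\qquad
|U(Y)-U(Y_0)-\Psi_0y|\le\tfrac12\chi_*y^2 .
$$

We combine these bounds with the identity

$$
\langle\Psi_0,K\Psi\rangle-\tfrac12\langle\Psi,K\Psi\rangle
=\tfrac12\langle\Psi_0,K\Psi_0\rangle-\tfrac12\big\langle\Psi-\Psi_0,K(\Psi-\Psi_0)\big\rangle ,
$$

whose last term is at most $\tfrac12sS\|y\|_\infty^2$ in modulus. The result is

$$
\Big|M-\int\mathrm dv\,U(v,Y_0)-\tfrac12\langle\Psi_0,K\Psi_0\rangle\Big|
\le\frac{(1+s)\,S}{2(1-s)^2}\,\|K\Psi_0\|_\infty^2 . \tag{D4}
$$

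For a non-zero amplitude $u$, we have $\chi_{L,R}=u\chi+O(u^2)$ in every polynomially weighted $L^1$ norm. This follows from Eq. (3) for the force pulse and from Eq. (A5) for the staircase. The right side of Eq. (D4) is thus $O(u^3)$, locally uniformly in $(z,t)$.

*Boundary terms.* Fix $t$ and let $z\to+\infty$. The bounds above give $\|y\|_\infty\le(sz+C)/(1-s)$, so $Y\ge z/2-vt-C'$. The terms of $U$ and $\Psi$ containing $\chi_L$ are then supported on $v\ge(z/2-C'')/t$. Their integrals decay faster than any power of $z$.

Hence $M_{u,0}$ and $\partial_zM_{u,0}$ tend to zero. By Eq. (D2) and $s<1$, the difference $\|Y_{u,u}-Y_{0,u}\|_\infty$ also decays faster than any power. All other factors grow at most polynomially, so $M_{u,u}-M_{0,u}$ and its derivative tend to zero as well. Integrating Eq. (D3) twice gives

$$
ut^2F_u=M_{u,0},\qquad u^2t^2G_u=M_{u,u}-M_{u,0}-M_{0,u}. \tag{D5}
$$

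Finally, we insert Eq. (D4), with

$$
\Psi_0=-t\chi_L\,(v-\xi_L)_++t\chi_R\,(\xi_R-v)_+ .
$$

The leading term of $M_{u,0}$ is $\int U(v,Y_0)\,\mathrm dv$, which gives $F$. In the combination defining $G_u$, the terms $\int U(v,Y_0)\,\mathrm dv$ cancel exactly. Only the cross term of $\tfrac12\langle\Psi_0,K\Psi_0\rangle$ remains, and it gives $G$. This proves Eq. (8).

## Appendix E: Extracting the state and the interaction

The inversion rests on Galilean invariance, which makes dressing a convolution equation. For polynomial $h$, differentiating Eq. (2) in $\theta$ gives

$$
(1-\hat\Delta\vartheta)\,\partial_\theta h^{\rm dr}=h'+\hat\Delta\big(h^{\rm dr}\partial_\theta\vartheta\big).
$$

We invert the operator on the left and use the definitions (3) to obtain

$$
\partial_\theta(re_h)=r\,e_{h'}-r\int\mathrm dw\,K(v,w)\lambda(w)\,e_h(w). \tag{E1}
$$

Only the measured combination $K\lambda$ appears under the integral. For $h=1$, this reads

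$$
\partial_\theta\ln r=-\int\mathrm dw\,K(v,w)\lambda(w). \tag{E2}
$$

Substituting back into Eq. (E1) gives

$$
\partial_\theta e_h=e_{h'}+\int\mathrm dw\,K(v,w)\lambda(w)\,[e_h(v)-e_h(w)]. \tag{E3}
$$

The five lines of Eq. (10) now follow in order.

1. For $h=\theta$ we have $e_h=v$ and $e_{h'}=1$, so Eq. (E3) gives $\mathrm dv/\mathrm d\theta=\kappa$. Appendix B shows that $\kappa\ge1-q>0$.
2. Integrating $\mathrm d\theta=\mathrm dv/\kappa$ gives $\theta(v)$.
3. Integrating Eq. (E2) gives $r(v)$.
4. By Eq. (3), $\mathrm d\vartheta=-2\pi\lambda\,\mathrm dv/r^2$. Since $\vartheta$ vanishes at infinity, integration gives $\rho=\vartheta r/2\pi$.
5. Changing variables in Eq. (A2) gives $e_a$.

The true state satisfies Eq. (11), by the definition of $\bar n$ and by Eq. (A3). The expression for $\rho$ is proportional to $1/r_0$, so the first condition fixes $r_0$. The second is linear in $\theta_0$ with coefficient $\bar n>0$, so it fixes $\theta_0$.

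Equation (12) is Eq. (A1) for $h=\Delta$. The operator on its left is the dressing operator, whose inverse on bounded functions is $1-\hat\Delta\vartheta$. Its solution is therefore unique.

## Appendix F: Stability of the thermal Drude weight

Take $h=\theta^2/2$ in Eq. (E3), so that $e_{h'}=v$. Since $e$ is even and $\lambda$ is odd, folding the integral onto $w>0$ gives Eq. (13). Inserting the first line of Eq. (10) instead gives

$$
e'(v)+\int\mathrm dw\,k(v,w)\,\big[e(w)-e(v)-(w-v)e'(v)\big]=v ,
$$

which implies Eq. (15).

*Positivity of $J$.* For $\theta,\alpha>0$ we have $\Delta(\theta-\alpha)-\Delta(\theta+\alpha)\ge0$. For even $\vartheta$, the operator $\hat\Delta\vartheta$ therefore preserves the cone of odd functions that are non-negative on $\theta>0$. So does dressing. Applying this to $\Delta(\cdot-\alpha)-\Delta(\cdot+\alpha)$ gives $K(v,w)\ge K(v,-w)$ for $v,w>0$.

*Maximum principle.* Suppose $g\in C^1(I)$ satisfies $\tilde{\mathcal B}g\ge0$ and $g(v_+)=0$. We claim that $g\le0$.

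Let $g$ attain its maximum at $v_0$, and put $p=g(v_0)-g\ge0$. Then $\tilde{\mathcal B}p\le0$, and hence

$$
\tilde\kappa(v)\,p'(v)\le p(v)\int_I\mathrm dw\,\tilde J(v,w).
$$

Since $p(v_0)=0$, Grönwall's inequality gives $p=0$ on $[v_0,v_+]$. Thus $g(v_0)=g(v_+)=0$, as claimed.

*Existence and uniqueness.* Applying the principle to $\pm g$ shows that the homogeneous problem has only the zero solution. Dividing $\tilde{\mathcal B}\tilde e=v$ by $\tilde\kappa$ and integrating from $v_+$ gives an equation on $C(I)$ whose operator is the identity plus a compact operator. The Fredholm alternative then yields a unique $\tilde e$, and the principle gives $\tilde e\le0$.

*Error bound.* The functions

$$
g_\pm=\pm\big[e-e(v_+)-\tilde e\big]+\eta\,\tilde e
$$

vanish at $v_+$ and satisfy $\tilde{\mathcal B}g_\pm=\pm(\tilde{\mathcal B}e-v)+\eta v\ge0$. Hence $g_\pm\le0$, which is the first inequality in Eq. (14).

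The quantity $\sqrt{\mathfrak D_I[g]}$ is a seminorm that vanishes on constants and is bounded by $\|g\|_I$. The triangle inequality gives the second inequality in Eq. (14).

Finally, $\mathfrak D_I[e]$ increases with $I$ because $v\lambda\ge0$. It tends to $\mathfrak D_{\rm th}$ by dominated convergence of $\int_I\mathrm dv\,v\lambda\,e^j$ for $j=0,1,2$.
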